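\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}

\begin{document}

\title[A switching proof for Poisson polytopes]{A switching proof of the Beermann--Reitzner identity for Poisson polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beermann and Reitzner expressed the generating function of the number of non-vertices of a Poisson polytope by the moment generating function of its measure. We prove their identity by a bijection: colour a point set red and blue, and switch the colours of all points of the red convex hull other than its vertices. The argument needs no Mecke formula, no moments, no Markov property and no analytic continuation.
\end{abstract}

\maketitle

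\section{Introduction and main results}

Let $X_1,X_2,\dots$ be independent random points in $\R^d$ with a common distribution $\mu$ which has no atoms. Write $P_m$ for the convex hull of the first $m$ of them, and $N(P_m)$ for the number of its vertices. Two classical results tie this number to the measure of the polytope. In 1965 Efron \cite{Ef} found the relation
$$
\E\mu(P_m)=1-\frac{\E N(P_{m+1})}{m+1},
$$
and forty years later Buchta \cite{Bu} extended it to all moments of $\mu(P_m)$.

In the Poisson model the relations for all moments merge into a single formula. Let $M$ be Poisson distributed with parameter $t>0$ and independent of the points, so that $\eta=\{X_1,\dots,X_M\}$ is a Poisson point process with intensity measure $t\mu$. Its convex hull $\Pi_t$ is the Poisson polytope, and the $I(\Pi_t)=M-N(\Pi_t)$ points of $\eta$ which are not vertices are called inner points. For a random variable $X$ put $g_X(z)=\E z^X$ and $h_X(z)=\E e^{zX}$. The following is the main theorem of Beermann and Reitzner \cite{BR}, who state it for absolutely continuous $\mu$.

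\begin{theorem}\label{th:main}
Both $g_{I(\Pi_t)}$ and $h_{\mu(\Pi_t)}$ are entire functions, and for every $z\in\C$
$$
g_{I(\Pi_t)}(z+1)=h_{\mu(\Pi_t)}(tz).
$$
\end{theorem}

The proof in \cite{BR} computes all factorial moments of $I(\Pi_t)$ by the multivariate Slivnyak--Mecke formula and then compares two Taylor series. A second route is indicated there: thinning gives the identity on a real interval, and analytic continuation extends it to $\C$.

A third route is to show that, given $\Pi_t$, the inner points form a Poisson process. This is an instance of the spatial Markov property at stopping sets, see Zuyev \cite{Zu} and Last, Peccati and Yogeshwaran \cite{LPY}. For points in a convex body Baldin and Rei{\ss} \cite{BaRe} proved it with set-indexed martingales. Privault approached stopping sets by anticipating Girsanov identities \cite{Pr1} and by moment identities \cite{Pr2}, and Last and Molchanov \cite{LM1} treated abstract hulls. Short proofs for arbitrary stopping sets were given very recently by Last and Molchanov \cite[Theorem 2.2]{LM2}, who derive a large family of Efron type identities, and by Khezeli \cite[Theorem 1.4]{Kh}. These two proofs again apply the Mecke formula of every order, and then recover the distribution from its Laplace functional or its factorial moment measures.

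The purpose of this note is to replace these computations by a symmetry. If the points counted by $I(\Pi_t)$ came from an \emph{independent copy} of $\eta$, Theorem~\ref{th:main} would just be the formula for the generating function of a Poisson variable. We show that passing to such a copy does not change the distribution of the count. The reason is an involution on the subsets of a finite set.

The involution is in the spirit of the reflection principle. Its closest relative known to us is a lemma of Gladkov and Zimin \cite{GZ}, see also \cite[Lemma 3.1]{Gl}: two independent percolation configurations can be swapped on a set of edges built by a decision tree without changing their joint law. The underlying fact that the subsets with a given hull form a subcube is familiar from the hypercube partitions of Brise and G\"artner \cite{BG}. An independent copy also appears in \cite[Appendix A]{LPY}, as a way to restate the Markov property. None of these results is used below. What we contribute is the proof by switching, not the identities themselves.

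Section~\ref{sec:not} fixes the notation and recalls the standard facts we need. Theorem~\ref{th:main} is proved in Section~\ref{sec:I}. In Section~\ref{sec:N} we add that it is equivalent to the companion identity of \cite{BR} for the number of vertices.

\section{Background and notations}\label{sec:not}

For a finite set $A\subset\R^d$ we write $|A|$ for its cardinality and $[A]$ for its convex hull, with $[\emptyset]=\emptyset$. The vertices of $[A]$ belong to $A$, and their convex hull is $[A]$. As in \cite{LM1}, it is convenient to work with the polytope from which the vertices have been removed. We denote it by $[A]^*$. Since $\mu$ has no atoms, the points $X_i$ are almost surely distinct, and
$$
I(\Pi_t)=|\eta\cap\Pi_t^*|,\qquad \mu(\Pi_t^*)=\mu(\Pi_t).
$$
A point $y$ lies in $[A]^*$ if and only if $y\in[A\setminus\{y\}]$, which shows that all quantities below are measurable.

We use two textbook properties of Poisson processes, see Kingman \cite{Ki}. The first is part of the usual definition: for a Borel set $B$, the count $|\eta\cap B|$ is Poisson distributed with parameter $t\mu(B)$.

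The second is the colouring theorem. Let $\xi$ be a Poisson process with intensity measure $2t\mu$, and colour each of its points red or blue by an independent fair coin. \emph{Then the red and the blue points form two independent Poisson processes with intensity measure $t\mu$.} Indeed, there are $r$ red and $b$ blue points with probability
$$
e^{-2t}\frac{(2t)^{r+b}}{(r+b)!}\binom{r+b}{r}2^{-r-b}
=e^{-t}\frac{t^r}{r!}\cdot e^{-t}\frac{t^b}{b!},
$$
and given the number of points and their colours, the positions are independent with distribution $\mu$. We may therefore take $\eta$ to be the set of red points of $\xi$. The set of blue points is denoted by $\eta'$.

\section{Results for the number of inner points}\label{sec:I}

The set $\Pi_t^*$ is determined by the red points, and $I(\Pi_t)$ is the number of red points in it. Let
$$
J=|\eta'\cap\Pi_t^*|
$$
be the number of blue points in the same set.

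\begin{theorem}\label{th:switch}
The random variables $I(\Pi_t)$ and $J$ have the same distribution.
\end{theorem}

\begin{proof}
Condition on $\xi$. All $2^{|\xi|}$ colourings are then equally likely. Given a colouring with red set $A$, switch the colour of every point of $\xi$ which lies in $[A]^*$.

The vertices of $[A]$ stay red, and the points outside $[A]$ stay blue. So the new red set has the same convex hull as $A$. Hence a second switch acts on the same points and restores the original colouring.

Thus switching is a bijection of the set of colourings. It interchanges the number of red points in $[A]^*$ with the number of blue points in $[A]^*$. Consequently, for each $k$ there are as many colourings with $I(\Pi_t)=k$ as with $J=k$. Averaging over $\xi$ gives $\P(I(\Pi_t)=k)=\P(J=k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The blue points are independent of the red ones. So, given $\eta$, the count $J$ is Poisson distributed with parameter $t\mu(\Pi_t)$, and Theorem~\ref{th:switch} yields
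\begin{equation}\label{eq:main}
\E w^{I(\Pi_t)}=\E w^{J}=\E e^{t(w-1)\mu(\Pi_t)} .
\end{equation}
For $w\geq0$ all terms are nonnegative and the right hand side is at most $e^{tw}$. Therefore the expectations converge absolutely for every $w\in\C$, and (\ref{eq:main}) holds there by the same conditioning. With $w=z+1$ this is the asserted identity. The function $g_{I(\Pi_t)}$ is an everywhere convergent power series, hence entire, and so is $h_{\mu(\Pi_t)}(z)=g_{I(\Pi_t)}(1+z/t)$.
\end{proof}

This completes the proof, and we add three comments on it. First, the moment identities from which \cite{BR} starts are now a consequence. With $n_{(k)}=n(n-1)\cdots(n-k+1)$, differentiating (\ref{eq:main}) $k$ times at $w=1$ gives
$$
\E I(\Pi_t)_{(k)}=t^k\,\E\mu(\Pi_t)^k,\qquad k\in\N .
$$

Second, switching leaves $\Pi_t$ unchanged, so even the pairs $(\Pi_t,I(\Pi_t))$ and $(\Pi_t,J)$ have the same distribution. This recovers the fact, known from \cite{BaRe,LM1}, that given $\Pi_t$ the number of inner points is Poisson distributed with parameter $t\mu(\Pi_t)$.

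Third, for absolutely continuous $\mu$ one may prefer to count the points of $\eta$ in the interior of $\Pi_t$. The proof applies word for word with the interior of $[A]$ in place of $[A]^*$, because the interior contains no vertex and has the same $\mu$-measure as $[A]$.

\section{Results for the number of vertices}\label{sec:N}

Put $\Delta(\Pi_t)=1-\mu(\Pi_t)$. Beermann and Reitzner \cite[Theorem 4.1]{BR} prove the identity below for $x\in[0,1]$ by a separate thinning argument, which is extended to stopping sets in \cite[Section 6]{LM2}. They ask whether it can be derived from Theorem~\ref{th:main}, or vice versa. A change of the intensity does both.

\begin{corollary}\label{cor:N}
For all $t>0$ and $x>0$,
$$
g_{N(\Pi_t)}(x)=h_{\Delta(\Pi_{xt})}(t(x-1)).
$$
\end{corollary}

\begin{proof}
We condition on the number of points and use $N(P_m)=m-I(P_m)$. This gives
\begin{equation}\label{eq:NI}
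g_{N(\Pi_t)}(x)=\sum_{m=0}^\infty e^{-t}\frac{(xt)^m}{m!}\,\E x^{-I(P_m)}
=e^{t(x-1)}\,g_{I(\Pi_{xt})}(1/x).
\end{equation}
By Theorem~\ref{th:main}, applied with intensity $xt$ and $z=1/x-1$, the last expression equals
$$
e^{t(x-1)}\,\E e^{t(1-x)\mu(\Pi_{xt})}=\E e^{t(x-1)\Delta(\Pi_{xt})}. \qedhere
$$
\end{proof}

Conversely, suppose the corollary is known for all $t>0$ and $x\in(0,1]$. Given $s>0$ and $z\geq0$, choose $x=1/(1+z)$ and $t=s/x$. Then (\ref{eq:NI}) turns the corollary into $g_{I(\Pi_s)}(z+1)=h_{\mu(\Pi_s)}(sz)$. Both sides are entire, since $I(\Pi_s)$ is bounded by a Poisson variable and $\mu(\Pi_s)$ by one, so the equality extends to all $z\in\C$.

\end{document}
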